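\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Multiplicities of the eigenvalues of a Hamming ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avni and Samorodnitsky showed that the spectrum of a Hamming ball of radius $r\le n/2$ in $\{0,1\}^n$ is a union of $r+1$ families of rescaled Krawtchouk roots. The multiplicity of an eigenvalue depends on which families contain it. We show that for every $r\ne n/2-1$ the families are almost disjoint. In each family, all but $(\log n)^{O(1)}$ eigenvalues lie in no other family, which determines their multiplicities and their full eigenspaces. Moreover, no non-zero eigenvalue lies in more than $(\log n)^{O(1)}$ families.

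Consequently, the ball has $r^2/2+O\big(r(\log n)^{O(1)}\big)$ distinct eigenvalues, whereas for $r=n/2-1$ it has only $n-1$. Exceptions do occur: for $n=2r+7$, logarithmically many Fibonacci numbers lie in two families.
\end{abstract}

\section{Introduction}

This paper is concerned with the multiplicities of the eigenvalues of the graph that the Hamming cube induces on a Hamming ball. The largest eigenvalue of this graph appears in bounds for codes \cite{ft} and in a spectral isoperimetric problem \cite{BLL}. The whole spectrum was found by Avni and Samorodnitsky \cite{AS}. It consists of one family of eigenvalues for each irreducible representation of $S_n$ that occurs in the space of functions on the ball. (See \cite{Go} for the corresponding decomposition on the full cube.)

This description does not say whether different families overlap. One needs to know this in order to give the multiplicity of an eigenvalue, to describe all its eigenfunctions, or even to find the order of magnitude of the number of distinct eigenvalues. For the Dirichlet Laplacian on a Euclidean ball there is no overlap. This is Bourget's hypothesis, which follows from Siegel's transcendence theorem for Bessel functions (see \cite[\S15.28]{Watson}). The eigenvalues of a Hamming ball are algebraic, so that argument is not available.

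We show that the exact analogue of Bourget's hypothesis fails for Hamming balls, even if the eigenvalue $0$ is ignored. We also show that it holds up to polylogarithmically many exceptions in each family, for every radius $r\le n/2$ other than $n/2-1$.

We first recall the necessary background.

\subsubsection*{Krawtchouk polynomials and the spectrum of a ball}

The Krawtchouk polynomials are given by
\begin{equation}\label{eq:gen}
\sum_{j\ge0}K^{(N)}_j(x)\,z^j=(1-z)^x(1+z)^{N-x}.
\end{equation}
In the variable $\la=N-2x$ they satisfy
\begin{equation}\label{eq:rec}
(j+1)K_{j+1}=\la K_j-(N-j+1)K_{j-1},\qquad K_0=1,\quad K_{-1}=0.
\end{equation}
Thus $k!K_k$ is a monic polynomial in $\Z[\la]$, even or odd together with $k$. We use the following standard facts \cite[\S\S2.82, 3.3, 3.41]{Szego}. For $k\le N+1$, the roots of $K^{(N)}_k(x)$ are simple, lie in $[0,N]$, and strictly interlace with those of $K^{(N)}_{k-1}$. For $k\le N$, there is an integer strictly between any two of them. For integers $0\le j,k\le N$, we have $K^{(N)}_k(j)=0$ if and only if $K^{(N)}_j(k)=0$ (reciprocity).

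{\bf Notation.} For integers $\mu\ge-2$ and $k\ge1$, let
\[
P_k(\la)=P_{k,\mu}(\la)=K^{(N)}_k\Big(\frac{N-\la}{2}\Big),\qquad N=2k+\mu .
\]
For $0\le r\le n/2$, let $B(n,r)$ be the set of points of $\{0,1\}^n$ of weight at most $r$, and let $A=A(n,r)$ be the adjacency matrix of the induced graph. We put $\mu=n-2r-2$ and, for $0\le t\le r$,
\[
\Lambda_t=\{\la:\ P_{r+1-t,\,\mu}(\la)=0\},\qquad d_t=\binom nt-\binom n{t-1}.
\]
Note that $|\Lambda_t|=r+1-t$. Logarithms are natural.

\begin{theorem}[\cite{AS}]\label{thm:AS}
The space of functions on $B(n,r)$ is an orthogonal sum of spaces $W_t(\la)$, where $0\le t\le r$ and $\la\in\Lambda_t$. The space $W_t(\la)$ has dimension $d_t$, and $A$ acts on it as multiplication by $\la$. In particular, $\la$ has multiplicity $\sum_{t:\,\la\in\Lambda_t}d_t$.
\end{theorem}

It is also shown in \cite{AS} that restriction to the sphere of radius $t$ identifies $W_t(\la)$ with the last eigenspace of the Johnson scheme on that sphere. So $W_t(\la)$ is the irreducible representation of $S_n$ indexed by the partition $(n-t,t)$.

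\subsection{Our results}

Call an eigenvalue {\it shared} if it belongs to more than one of the sets $\Lambda_t$. The eigenvalue $0$ is easy to handle: it lies in $\Lambda_t$ exactly when $r-t$ is even. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge3$ and $0\le r\le n/2$ with $r\ne n/2-1$.
\begin{enumerate}
\item For every $t$, at most $(\log n)^C$ elements of $\Lambda_t$ are shared. Every other $\la\in\Lambda_t$ has multiplicity exactly $\binom nt-\binom n{t-1}$, and its full eigenspace is the irreducible representation $W_t(\la)$.
\item Every non-zero eigenvalue lies in at most $(\log n)^C$ of the sets $\Lambda_t$. That is, its eigenspace has at most $(\log n)^C$ irreducible constituents.
\end{enumerate}
\end{theorem}

The excluded radius and the exceptional eigenvalues are both unavoidable. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

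\begin{proposition}\label{pro:examples}
\begin{enumerate}
\item If $r=n/2-1$, then $\Lambda_t=\{2(r-t)-4i:\ 0\le i\le r-t\}$.
\item Let $n=2r+7$. Let $j\ge4$ be an integer, not divisible by $3$, with $F_{2j+1}\le r+4$. Then $F_{2j}\in\Lambda_t\cap\Lambda_{t'}$, where $t=r+4-F_{2j+1}$ and $t'=r+4-F_{2j-1}$.
\end{enumerate}
\end{proposition}

For instance, the eigenvalue $21$ of $B(67,30)$ lies in both $\Lambda_0$ and $\Lambda_{21}$. On the other hand, when the radius is small there is usually no non-zero shared eigenvalue at all.

\begin{proposition}\label{pro:small}
For each $r$, there are at most $(r+1)^4/32$ values of $n\ge2r$ for which $A(n,r)$ has a non-zero shared eigenvalue.
\end{proposition}

We make three remarks.

-- Theorem~\ref{thm:main} is uniform in the radius. For $r=n/2-1$ all but two elements of each $\Lambda_t$ are shared. For the two adjacent radii, only polylogarithmically many are.

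-- The first claim of the theorem is empty for families with at most $(\log n)^C$ elements. For balls of small radius, Proposition~\ref{pro:small} compensates for this: if $r=o(n_0^{1/4})$, it determines all multiplicities for almost all $n\le n_0$.

-- We do not classify the shared eigenvalues. We also do not know whether the bounds $(\log n)^C$ can be replaced by constants, and we have not tried to optimize $C$.

\subsubsection{The underlying statement on roots of Krawtchouk polynomials}

Theorem~\ref{thm:main} is deduced from the following result. The degree of an algebraic number always means its degree over $\mathbb Q$.

\begin{theorem}\label{thm:roots}
There is an absolute constant $C$ with the following property. Let $n\ge3$, let $\mu\ge-2$ be a non-zero integer, and consider the polynomials $P_k=P_{k,\mu}$ with $2k+\mu\le n$.
\begin{enumerate}
\item Any two of them have at most $(\log n)^C$ common roots.
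\item For every $D\ge1$, each of them has at most $(D\log n)^C$ roots of degree at most $D$.
\item Every $\la\ne0$ is a root of at most $(\log n)^C$ of them.
\end{enumerate}
\end{theorem}

Summing the first claim over all the other families gives no information on $\Lambda_t$. Instead, we use it to see that a shared eigenvalue has small degree, since its conjugates are common roots too. The second claim then bounds all the shared elements of $\Lambda_t$ at once.

Earlier work on the arithmetic of Krawtchouk roots deals mostly with integer roots \cite{CS,HS,KL}. Infinite families of these arising from Pell equations are due to Habsieger and Stanton \cite{HS}. The roots in the second claim of Proposition~\ref{pro:examples} are of this kind, and what we add is that they pair up to give equal eigenvalues. Irreducibility is known in special cases \cite{Cullinan}. For Legendre polynomials the question of common roots goes back to Stieltjes, and Mangoubi and Weller Kadets \cite{MW} approach it by counting lattice points.

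The proof of Theorem~\ref{thm:roots} uses an analytic phase function that is very close to an integer at the roots of $P_k$. We obtain it by the saddle point method, a classical tool for these polynomials (see \cite{IS}). We then count near-integer points with an auxiliary polynomial, following the method of Bombieri and Pila \cite{BP} and of Masser \cite{Masser}. This method needs a zero estimate, which here has to be uniform in all the parameters. We derive it from the monodromy of the phase: one turn around $\la=\infty$ adds $\mu$ to it. This monodromy is trivial exactly at the excluded radius.

\subsection{Applications}

By Proposition~\ref{pro:examples}, the ball of radius $n/2-1$ has just $n-1$ distinct eigenvalues, all of them integers. The other balls behave very differently.

\begin{corollary}\label{cor:distinct}
Let $n\ge3$, $0\le r\le n/2$ and $r\ne n/2-1$. For an absolute constant $C$, the number of distinct eigenvalues of $A(n,r)$ lies between
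\[
\binom{r+2}{2}-(r+1)(\log n)^C\qquad\text{and}\qquad\binom{r+2}{2}.
\]
For every $D\ge1$, at most $(r+1)(D\log n)^C$ of them have degree at most $D$.
\end{corollary}

\section{Proofs}

Below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Proof of Proposition~\ref{pro:examples}}

By (\ref{eq:gen}), $K^{(2k+\mu)}_x(k)$ is the coefficient of $z^x$ in $(1-z^2)^k(1+z)^\mu$. For $\mu=0$ it vanishes for odd $x$. By reciprocity, the roots of $K^{(2k)}_k$ are $1,3,\dots,2k-1$. This gives the first claim.

Now let $\mu=5$, $N=2k+5$ and $0\le i\le k+2$. Put $v=k+2-i$. Up to sign, the coefficient of $z^{2i}$ is
\[
\binom ki-10\binom k{i-1}+5\binom k{i-2}=\frac{k!}{i!\,v!}\big(v(v-1)-10iv+5i(i-1)\big).
\]
With $w=k+3$ and $\la=N-4i$, the last bracket equals $1+\la^2-w\la-w^2$. By reciprocity, an integer $\la$ is therefore a root of $P_{w-3}$ whenever
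\[
w(w+\la)-\la^2=1,\qquad |\la|\le2w-1,\qquad \la\equiv2w-1\pmod4 .
\]
Consider the pairs $(w,\la)=(F_{2j-1},F_{2j})$ and $(F_{2j+1},-F_{2j})$. For both, the equation is Cassini's identity $F_{2j-1}F_{2j+1}-F_{2j}^2=1$, and the inequality is clear. Modulo $4$ the Fibonacci sequence repeats the block $1,1,2,3,1,0$, so the congruence holds for both when $3\nmid j$. Since the roots are symmetric about $0$, the number $F_{2j}$ is a root of $P_k$ for $k=F_{2j-1}-3$ and for $k=F_{2j+1}-3$. \qed

\subsection{Proof of Proposition~\ref{pro:small}}

Write the monic Hermite polynomials, given by $He_{j+1}=\la He_j-jHe_{j-1}$, as $He_k(\la)=\la^{k\bmod2}h_k(\la^2)$. By a theorem of Schur \cite{Schur}, $h_k$ is irreducible over $\mathbb Q$ for every $k\ge2$. The roots of $h_k$ sum to $\binom k2$. So these polynomials are distinct, and hence pairwise coprime.

By (\ref{eq:rec}), $k!P_{k,\mu}(\la)=\la^{k\bmod2}R_k(\la^2,\mu)$, where $R_k(v,\mu)$ has total degree $\lfloor k/2\rfloor$ and leading form $\mu^{\lfloor k/2\rfloor}h_k(v/\mu)$. Thus $R_k$ and $R_l$ are coprime for $2\le k<l$. By B\'ezout's theorem they have at most $\lfloor k/2\rfloor\lfloor l/2\rfloor$ common zeros. A non-zero shared eigenvalue gives such a zero with $l\le r+1$ and $\mu=n-2r-2$. The number of possible values of $n$ is thus at most
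\[
\frac12\Big(\sum_{k\le r+1}\lfloor k/2\rfloor\Big)^2\le\frac{(r+1)^4}{32}.
\]
This proves the proposition. \qed

\subsection{Counting points by monodromy}\label{sec:count}

This subsection does not involve Krawtchouk polynomials. Let $H\ge3$, let $\Sigma\subseteq[-H,H]$ be a non-empty set of at most $8$ points, and let $\rho\ge1$. Put
\[
\Omega=\{s\in\mathbb C:\ \dist(s,\Sigma)>\rho\}.
\]
The part of $\Omega$ in the open upper half-plane is simply connected. Let $s_0\in[-H,H]$ satisfy $h=\dist(s_0,\Sigma)\ge100\rho$. We call $J=[s_0-h/10,\,s_0+h/10]$ a {\it basic interval}.

Let $\psi:\D\to\Omega$ be a universal covering by the unit disc, with $\psi(0)=s_0$. By the Schwarz lemma, the branch of $\psi^{-1}$ on $|s-s_0|<0.99h$ that vanishes at $s_0$ maps $J$ into $|\zeta|\le1/8$. We identify $J$ with this image. A function $X$ on $J$ is {\it $Q$-moderate} if it extends holomorphically to $\D$ and
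\[
|X(\zeta)|\le H^{Q/(1-|\zeta|)} .
\]
The coordinate $s=\psi(\zeta)$ is $C$-moderate. This follows from Harnack's inequality for the positive harmonic function $\log(|\psi-p|/\rho)$, where $p\in\Sigma$.

\begin{proposition}\label{pro:count}
For every $Q\ge1$ there is $Q'\ge1$ such that the following holds for all $H\ge Q'$ and $D\ge1$, with $L=D\log H$. Let $X,Y$ be real $Q$-moderate functions on a basic interval $J$. Assume the following.
\begin{enumerate}
\item[(a)] The interval $X(J)$ has length at least $H^{-Q}$.
\item[(b)] The domain $\Omega$ contains an annulus $e^{-\beta}R<|s-o|<e^{\beta}R$, where $o\in[-H,H]$, $10\rho\le R\le\exp(L^3)$ and $\beta\ge D^2(\log H)/Q$.
\item[(c)] Consider the loop that goes from $s_0$ to $o+iR$ through the upper half of $\Omega$, once counterclockwise around $|s-o|=R$, and back the same way. Continuation along it takes $X$ to $X$ and $Y$ to $Y+\ell$, where $\ell$ is a polynomial in $s$ with $|\ell|\ge1$ on $J$.
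\end{enumerate}
Call $s\in J$ {\rm good} if $Y(s)$ is within $\exp(-L^{Q'})$ of an integer, and $X(s)$ is within $\exp(-L^{Q'})$ of an algebraic integer of degree at most $D$ whose conjugates all have modulus at most $H^{2Q}$. Then any set of good points with mutual distances at least $1$ has at most $L^{Q'}$ elements.
\end{proposition}

\begin{proof}
In this proof, the constants $C_i$ and the implied constants depend only on $Q$. The constant $Q'$ is chosen last.

{\it Step 1: an auxiliary polynomial.} Let $d=\lceil C_1D^2\log H\rceil$. Consider integer polynomials $\Pi$ in two variables, of degree at most $d$ in each, with coefficients of modulus at most $H^d$. When both arguments have modulus at most $H^{2Q}$, such a polynomial and its first partial derivatives are bounded by $E=H^{C_2d}$, where $C_2$ does not depend on $C_1$. Cauchy's estimate on $|\zeta|\le1/2$ gives $\Pi(X,Y)=\sum_jp_j(2\zeta)^j$ with $|p_j|\le E$.

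Let $j_0=\lceil3D\log_2E\rceil$. Divide the disc of radius $E$ into at most $E^{10D}$ cells of diameter at most $E^{-3D}$. The number of ways to assign cells to $p_0,\dots,p_{j_0-1}$ is $\exp\big(O(D^2d^2\log^2H)\big)$, with an implied constant independent of $C_1$. At least $H^{d^3}$ of our polynomials have non-negative coefficients. So if $C_1$ is large, two of them receive the same cells. Let $\Pi\ne0$ be their difference, and put $F=\Pi(X,Y)$. Then
\[
|F(\zeta)|\le2E^{-3D}+2E\cdot2^{-j_0}\le4E^{1-3D}\qquad\text{for }|\zeta|\le1/4 .
\]
Let $s$ be good, and let $\alpha$ and $v\in\Z$ be the approximations to $X(s)$ and $Y(s)$. Put $\tau=2E\exp(-L^{Q'})$. If $Q'$ is large, then $|\Pi(\alpha,v)|\le4E^{1-3D}+\tau<E^{-D}$. The algebraic integer $\Pi(\alpha,v)$ has at most $D-1$ other conjugates, each of modulus at most $E$. So its norm has modulus less than $1$, and $\Pi(\alpha,v)=0$. Hence
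\begin{equation}\label{eq:tiny}
|F|\le\tau\quad\text{at every good point.}
\end{equation}

{\it Step 2: making $d$ turns.} We claim that the loop in (c), with up to $d$ turns in place of one, is homotopic to a loop of length $O(\log L)$ in the hyperbolic metric of $\Omega$. Recall that the density of this metric is $O(1/\dist(s,\partial\Omega))$.

Let $o'\in\{s_0,o\}$, and consider the vertical segment $s=o'+ie^v$, where $\log(10\rho)\le v\le L^3$. On it $\dist(s,\partial\Omega)\ge0.9e^v$, so the length element is $O(dv)$. Let $\beta(v)$ be the distance from $v$ to the set
\[
\{\log\rho\}\cup\{\log|p-o'|:\ p\in\Sigma,\ p\ne o'\}.
\]
If $\beta(v)\ge2$, then $w\mapsto o'+ie^{v+w}$ maps the disc $|w|<\beta(v)-1$ into $\Omega$. By the Schwarz--Pick lemma, the length element is therefore $O\big(dv/(1+\beta(v))\big)$ on the whole segment. The displayed set has at most $9$ points, so the segment has length $O(\log L)$.

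The segment from $s_0$ to $s_0+10i\rho$ has length $O(1)$. So does the horizontal segment joining the two vertical ones at height $\exp(L^3)$. By (b) and the Schwarz--Pick lemma, the circle $|s-o|=R$ has length $O(1/\beta)=O(1/d)$. The claim follows.

Let $\gamma$ be the deck transformation given by the loop in (c). By the claim, there is $\epsilon=L^{-C_3}$ such that $|\gamma^j\zeta|\le1-2\epsilon$ for all $\zeta\in J$ and $0\le j\le d$.

{\it Step 3: a lower bound for $F$.} By (a), there are $\zeta_0,\dots,\zeta_d\in J$ whose images under $X$ are at least $H^{-Q}/d$ apart. By (c),
\[
F(\gamma^j\zeta_i)=\Pi\big(X(\zeta_i),\,Y(\zeta_i)+j\,\ell(\psi(\zeta_i))\big),\qquad0\le i,j\le d .
\]
All the arguments of $\Pi$ here have modulus at most $H^{Q/\epsilon}$. For fixed $i$, the second arguments are at least $1$ apart. Apply Lagrange interpolation in the second variable and then in the first. This writes each coefficient of $\Pi$ as a combination of the numbers $F(\gamma^j\zeta_i)$, with weights of modulus at most $\exp(L^{O(1)})$. Some coefficient is a non-zero integer. Hence
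\begin{equation}\label{eq:lower}
\max_{|\zeta|\le1-2\epsilon}|F(\zeta)|\ge\exp(-L^{C_4}).
\end{equation}

{\it Step 4: an upper bound for $F$.} Suppose that there are $Z$ good points with mutual distances at least $1$. Since $\psi$ is $C$-moderate, their mutual distances in $\D$ are at least $H^{-C}$. Let $g$ be the polynomial of degree less than $Z$ that agrees with $F$ at these points. By (\ref{eq:tiny}), $|g|\le\tau':=Z(2H^C)^Z\tau$ on $\D$.

On the disc $|\zeta|\le1-\epsilon$ we have $|F|\le\exp(L^{C_5})$. Divide $F-g$ by the $Z$ Blaschke factors of this disc that correspond to the good points. Each of them has modulus at most $e^{-\epsilon/4}$ for $|\zeta|\le1-2\epsilon$. The maximum principle gives
\[
\max_{|\zeta|\le1-2\epsilon}|F(\zeta)|\le\tau'+\big(\exp(L^{C_5})+\tau'\big)e^{-\epsilon Z/4}.
\]
This contradicts (\ref{eq:lower}) if we take $Z=\lceil L^{C_6}\rceil$ with $C_6$ large, and then take $Q'$ large. So there are fewer than $\lceil L^{C_6}\rceil\le L^{Q'}$ such points.
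\end{proof}

\subsection{A phase function for Krawtchouk polynomials}

From now on $\mu\ge-2$ is a non-zero integer and $n$ is large. We consider only those $P_k$ with $k\ge3$ and $2k+\mu\le n$. The omitted cases of Theorem~\ref{thm:roots} are absorbed in its constant.

For complex $\la$ and $N$, put
\[
a=\frac{N-\mu}2,\quad b=\frac{N+\mu}2,\quad x=\frac{N-\la}2,\quad y=\frac{N+\la}2,\quad \Delta=N^2-\mu^2-\la^2 .
\]
Thus $a=k$ when $N=2k+\mu$. We have
\begin{equation}\label{eq:id}
\mu^2\la^2+N^2\Delta=(N^2-\mu^2)(N^2-\la^2)=(\Delta+\la^2)(\Delta+\mu^2).
\end{equation}
Let $f(z)=y\log(1+z)+x\log(1-z)-a\log z$. Then
\begin{equation}\label{eq:fprime}
zf'(z)=-\frac{bz^2-\la z+a}{1-z^2}.
\end{equation}
If $abxy\Delta\ne0$, there are two distinct saddle points $z_\pm\notin\{0,1,-1\}$, and they satisfy
\begin{equation}\label{eq:saddles}
z_\pm=\frac{\la\pm i\sqrt\Delta}{2b},\qquad z_\pm^{-1}-z_\pm=\frac{\mu\la\mp iN\sqrt\Delta}{2ab}.
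\end{equation}
The large parameter of the saddle point method will be
\[
U=\frac{\min\{|N^2-\mu^2|,\ |N^2-\la^2|,\ |\Delta|\}}{W},\qquad\text{where }\ W=|N|+|\mu\la|\,|\Delta|^{-1/2}.
\]
For real $\la,N$ with $\Delta>0$, the identity (\ref{eq:id}) gives
\begin{equation}\label{eq:Ureal}
U=\frac{\Delta}{W}\asymp\frac{\Delta^{3/2}}{\sqrt{(\Delta+\la^2)(\Delta+\mu^2)}} .
\end{equation}

{\bf The contribution of a saddle point.} Let $\{z_0,z_1\}=\{z_+,z_-\}$, and put
\[
\sigma=\frac{bz_0(z_0-z_1)}{1-z_0^2},\qquad q_1=\frac{|z_0-z_1|}{|z_0z_1|^{1/2}}=\Big|\frac{\Delta}{ab}\Big|^{1/2},\qquad q_2=|z_0^{-1}-z_0| .
\]
Let $\delta=\min\{1,q_1,q_2\}$. We have $|\sigma|=|\Delta|^{1/2}/q_2$. By (\ref{eq:id}) and (\ref{eq:saddles}),
\[
\frac{2|N^2-\la^2|}{W|\Delta|^{1/2}}\le q_2\le\frac{W|\Delta|^{1/2}}{2|ab|}.
\]
Hence $|\sigma|\ge|N^2-\mu^2|/(2W)$, $|\sigma|q_1^2\ge2|\Delta|/W$ and $|\sigma|q_2^2\ge2|N^2-\la^2|/W$. Together these give
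\begin{equation}\label{eq:large}
|\sigma|\delta^2\ge U/2 .
\end{equation}

Each of the numbers $|1-z_1/z_0|$ and $|1\pm1/z_0|$ is at least $c\delta$. Indeed, if one of them is below $1/2$, then it is comparable to $q_1$ or to $q_2$, respectively. So (\ref{eq:fprime}) gives
\[
\frac{d}{dw}f(z_0e^w)=-\sigma w\big(1+O(|w|/\delta)\big)\qquad\text{for }|w|\le c\delta .
\]
It follows that on a disc $|\xi|\le c\delta$, with a smaller $c$, there is a unique holomorphic function $w(\xi)$ such that
\[
f(z_0e^{w(\xi)})-f(z_0)=-\sigma\xi^2/2,\qquad w(0)=0,\quad w'(0)=1,
\]
and that $|w'-1|\le1/10$ on this disc. Fix $T\ge2$. By (\ref{eq:large}), there is an absolute constant $C_0\ge1$ such that for $U\ge C_0T^2$ we may define
\[
G(z_0)=\frac1{\sqrt{2\pi}}\int_{-T}^{T}e^{-\tau^2/2}\,w'(\tau/\sqrt\sigma)\,d\tau .
\]
This depends neither on the choice of $\sqrt\sigma$ nor on the branch of $f$. It is a single-valued holomorphic function of the triple $(\la,N,z_0)$, where $z_0$ is a saddle point, and $|G-1|\le1/2$.

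{\bf The phase.} Call a real pair $(\la,N)$ {\it regular} if $N>0$, $\Delta>0$ and $U\ge C_0T^2$. For such a pair, take $\sqrt\Delta>0$ and define
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi=-\frac14+\frac1{2\pi i}\Big[&\big(y+\tfrac12\big)\log\frac{1+z_+}{1+z_-}+\big(x+\tfrac12\big)\log\frac{1-z_+}{1-z_-}\\
&-\big(a+\tfrac12\big)\log\frac{z_+}{z_-}+\log\frac{G(z_+)}{G(z_-)}\Big].
\end{split}
\end{equation}
The logarithm of each quotient is the difference of the principal logarithms. Since $z_-=\overline{z_+}$, the function $\Phi$ is real. Use principal logarithms in $f$ on the upper half-plane, and take $z_0=z_+$. By (\ref{eq:saddles}),
\begin{equation}\label{eq:Phireal}
\pi\Phi=\im f(z_+)-\tfrac12\arg\sigma+\arg G(z_+),\qquad\arg\sigma=\pi-\arctan\frac{\mu\la}{N\sqrt\Delta}.
\end{equation}
Moreover, $f'(z_+)=0$ and $(1+z_+)(1-z_-)=(\mu+i\sqrt\Delta)/b$. So, with $\arccot$ taking values in $(0,\pi)$,
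\begin{equation}\label{eq:density}
\frac{\partial}{\partial\la}\im f(z_+)=\frac12\arg\frac{1+z_+}{1-z_+}=\frac12\arccot\frac{\mu}{\sqrt\Delta}.
\end{equation}

For $N=2k+\mu$ and real $|\la|<N$, let $I(\la)=\int e^{f(z)}\,dz/z$, where the integral is over the upper unit semicircle from $1$ to $-1$. By (\ref{eq:gen}) and Cauchy's formula,
\[
P_k(\la)=\frac1\pi\im I(\la).
\]

\begin{lemma}\label{lem:phase}
Let $T^2\ge C\log n$ with $C$ large enough. If $N=2k+\mu$ and $(\la,N)$ is regular, then $I(\la)\ne0$ and
\[
\arg I(\la)\equiv\pi\Phi+O(e^{-T^2/4})\pmod\pi .
\]
In particular, if $P_k(\la)=0$, then $\Phi$ is within $O(e^{-T^2/4})$ of an integer.
\end{lemma}

\begin{proof}
On the closed upper half-plane, $e^f$ is continuous away from $0$, vanishes only at $\pm1$, and tends to infinity at $0$ and at $\infty$. Since $\Delta>0$, (\ref{eq:fprime}) shows that on each real half-axis $|e^f|$ decreases as $|z|$ approaches $1$ from either side.

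Consider the arc $z_+\exp w(\tau/\sqrt\sigma)$, $|\tau|\le T$. It lies in the upper half-plane, because $|w|\le cq_1=2c\sin(\arg z_+)$. Its contribution to the integral is $\pm\sqrt{2\pi/\sigma}\,e^{f(z_+)}G(z_+)$. Extend its two ends along the curves of steepest descent of $\re f$. There is no other critical point in the closed upper half-plane, so each curve either reaches the real axis at a non-zero point or tends to $1$ or $-1$.

The two endpoints have opposite signs. Otherwise, the extended arc and the real segment between its endpoints would bound a Jordan domain whose closure avoids $0$, with $|e^f|\le|e^{f(z_+)}|$ on the boundary. But at $z_+$ the function $|e^f|$ increases in both directions normal to the arc, contrary to the maximum principle.

Join the endpoints to $1$ and $-1$ along the real axis. By Cauchy's theorem, the resulting path computes $I(\la)$. On each of its two tails (the parts outside the initial arc), $\im f$ is constant and $\re f$ decreases from $\re f(z_+)-T^2/2$.

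Since $U\ge1$, we have $\Delta\ge1$. Thus $|z_+|$, $\im z_+$ and $|\sigma|$ lie between $n^{-C}$ and $n^C$, and $|f'|\le n^C$ within distance $\frac12\im z_+$ of $z_+$. So on the tails $|z-z_-|\ge|z-z_+|\ge n^{-C}$, and $|zf'(z)|\ge n^{-C}$ by (\ref{eq:fprime}). Writing $dz/z=df/(zf')$, we see that the tails contribute $O\big(n^Ce^{-T^2/2}|e^{f(z_+)}|\big)$. Hence
\[
I(\la)=\pm\sqrt{2\pi/\sigma}\;e^{f(z_+)}\big(G(z_+)+O(n^Ce^{-T^2/2})\big),
\]
and the lemma follows from (\ref{eq:Phireal}).
\end{proof}

{\bf Continuation of the phase.} We continue $\Phi$ in one variable $s$ at a time. There are two cases.

{\it Case I.} $N=2k+\mu$ is fixed and $s=\la$. Put $\kappa=\sqrt{N^2-\mu^2}$, $m=|\mu|$ and $\Sigma_0=\{\pm\kappa,\pm N\}$.

{\it Case II.} $\la\ge1$ is fixed and $s=N$. Put $\kappa=\sqrt{\la^2+\mu^2}$, $m=\min\{\la,|\mu|\}$ and $\Sigma_0=\{\pm\kappa,\pm\la,\pm\mu\}$.

In both cases $\Delta$ vanishes exactly at $s=\pm\kappa$. Let
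\[
u(\rho)=\frac{\rho}{1+m/\sqrt{\rho\kappa}} .
\]
This function increases with $\rho$ and with $\kappa$, and $u(\rho)\le\rho$.

\begin{lemma}\label{lem:cont}
There is an absolute constant $C_*\ge1$ such that the following holds in both cases, for $1\le\rho\le\kappa/100$.
\begin{enumerate}
\item If $s$ is real, $|s-\kappa|\le100\rho$ and $\Delta>0$, then $U=O(u(\rho))$.
\item Let $u(\rho)\ge C_*T^2$, and let $\Sigma\supseteq\Sigma_0$ and $\Omega$ be as in Section~\ref{sec:count}. Then $U\ge C_0T^2$ on $\Omega$. Moreover, $\Phi$ is $C$-moderate on every basic interval on which $N>0$ and $\Delta>0$.
\end{enumerate}
\end{lemma}

It is important that the constant $C$ in the second claim does not depend on $T$.

\begin{proof}
In the first claim, $\Delta\le300\rho\kappa$ and $(\Delta+\la^2)(\Delta+\mu^2)\ge\frac12\kappa^2(\Delta+m^2)$. So the claim follows from (\ref{eq:Ureal}).

For the second claim, we first show that $U\ge u(\rho)/3$ on $\Omega$. Note that $|s^2-p^2|\ge\rho\max\{|s|,|p|\}$ for $s\in\Omega$ and $p\in\Sigma_0$. In particular, $|\Delta|\ge\rho\kappa$.

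In Case I, the numerator of $U$ is at least $\rho\kappa$. Also $N\le\kappa+m$ and $|\la|^2/|\Delta|\le1+\kappa^2/|\Delta|\le2\kappa/\rho$. Thus $W\le\kappa+3m\sqrt{\kappa/\rho}$, as required.

In Case II, $|\mu\la|\le m\kappa$. If $|N|\ge\kappa/2$, the numerator is at least $\rho|N|$ and $W\le|N|(1+2m/\sqrt{\rho\kappa})$. If $|N|<\kappa/2$, then $|\Delta|\ge3\kappa^2/4$, so $W\le|N|+2m$, while the numerator is at least $\rho\max\{|N|,m\}$. The bound follows in both ranges, and we may take $C_*=3C_0$.

On $\Omega$ we have $\Delta\ne0$ and $|a|,|b|,|x|,|y|\ge1/2$. So $z_\pm$ extend holomorphically to $\D$, with $|z_\pm|\le(H+|s|)^C$. Furthermore,
\begin{equation}\label{eq:products}
z_+z_-=\frac ab,\qquad(1+z_+)(1+z_-)=\frac{2y}b,\qquad(1-z_+)(1-z_-)=\frac{2x}b .
\end{equation}
Let $\phi$ be any of the six functions $z_\pm$, $1+z_\pm$, $1-z_\pm$. By (\ref{eq:products}), $\phi$ has no zeros in $\D$, and
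\[
\big|\log|\phi|\big|\le C\log(H+|s|)\le\frac{C\log H}{1-|\zeta|}.
\]
The Borel--Carath\'eodory inequality gives $|\log\phi|\le C(\log H)/(1-|\zeta|)^2$. The principal logarithms of $G(z_\pm)$ are holomorphic and bounded on $\D$. Since $s$ is $C$-moderate, so is the expression (\ref{eq:Phi}).
\end{proof}

\subsection{The location of the roots}

The next two lemmas handle the ranges in which Proposition~\ref{pro:count} will not be applied. For $N=2k+\mu$, let $\omega=\sqrt{N^2-\mu^2}$. Let $\nu$ be the measure on $(-\omega,\omega)$ with density $\frac1{2\pi}\arccot(\mu/\sqrt\Delta)$.

\begin{lemma}\label{lem:weyl}
The number of roots of $P_k$ in any interval $J'$ is $\nu(J')+O(\log n)$. Consequently, if $\la,V\ge0$ and either $\Delta\le0$ or $U\le V$, then $P_k$ has $O(V+\log n)$ roots in $[\la,\infty)$.
\end{lemma}

\begin{proof}
For $0\le\la<\omega$ we claim that
\begin{equation}\label{eq:tail}
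\nu([\la,\omega))=O(U+1).
\end{equation}
The interval has length at most $\Delta/\omega$. If $\mu>0$, or if $\mu<0$ and $\Delta\ge1$, the density on it is $O\big(\sqrt{\Delta/(\Delta+\mu^2)}\big)$, with $\Delta$ taken at $\la$. Since $\omega^2=\Delta+\la^2$, (\ref{eq:tail}) then follows from (\ref{eq:Ureal}). In the remaining case the length is at most $1$.

By (\ref{eq:density}), the total mass of $\nu$ is found by evaluating $\frac1\pi\im f(z_+)$ at $\la=\pm\omega$. It is $k$ for $\mu>0$, and $k-(N-\omega)=k+O(1)$ for $\mu<0$.

Apply Lemma~\ref{lem:phase} with $T^2=C\log n$. Since $U$ decreases in $|\la|$, the regular values of $\la$ form an interval, possibly empty. By (\ref{eq:tail}), its complement has $\nu$-measure $O(\log n)$. On this interval, a continuous argument of $I$ equals $\im f(z_+)+O(1)$ up to an additive constant. The polynomial $P_k$ vanishes whenever this argument is a multiple of $\pi$. So every interval $J'$ contains at least $\nu(J')-O(\log n)$ roots. There are $k$ roots in all, so the same bound for the two components of the complement of $J'$ gives the matching upper bound. The last assertion follows from (\ref{eq:tail}).
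\end{proof}

The second lemma is an elementary interlacing statement; see \cite{CS} for related ones.

\begin{lemma}\label{lem:interlace}
Fix $\la>0$ and $j\ge1$. Then $\la$ is the $j$th largest root of $P_k$ for at most one $k$, and it is the $j$th smallest positive root of $P_k$ for at most two values of $k$.
\end{lemma}

\begin{proof}
Let $\la_{k,1}>\dots>\la_{k,k}$ be the roots of $P_k$. Write $K_i=K_i^{(N)}((N-\la)/2)$ with $N=2k+\mu$. Increasing $N$ by $2$, with $\la$ fixed, multiplies (\ref{eq:gen}) by $1-z^2$. Hence $P_{k+1}=K_{k+1}-K_{k-1}$ and $P_{k+2}=K_{k+2}-2K_k+K_{k-2}$. At $\la=\la_{k,i}$, the recurrence (\ref{eq:rec}) gives
\[
P_{k+1}=-\frac{N+2}{k+1}\,K_{k-1},\qquad P_{k+2}=\la K_{k-1}\cdot\frac{(k+1)(k+2)-(b+1)(b+2)}{(k+1)(k+2)(b+2)},
\]
where $b=k+\mu$. At this point $K_{k-1}$ has sign $(-1)^{i-1}$.

The first formula shows that $\la_{k+1,i+1}<\la_{k,i}<\la_{k+1,i}$, which proves the first assertion. It also follows that $\la_{k+2,i+1}$ is the only root of $P_{k+2}$ between $\la_{k+1,i+1}$ and $\la_{k+1,i}$. Just to the right of this root, $P_{k+2}$ has sign $(-1)^i$. If $\la_{k,i}>0$, the second formula shows that $P_{k+2}(\la_{k,i})$ has sign $(-1)^i\sgn\mu$. So $\la_{k,i}-\la_{k+2,i+1}$ has the sign of $\mu$. Thus the $j$th smallest positive root is strictly monotone along each parity class of $k$.
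\end{proof}

\subsection{Proof of Theorem~\ref{thm:roots}}

Fix an absolute constant $Q\ge60$, so large that $s$, the phases in Lemma~\ref{lem:cont}, and differences of two such phases are $Q$-moderate. Let $Q'$ be given by Proposition~\ref{pro:count}. Put
\[
T=(D\log n)^{Q'},
\]
where $D=1$ for the first and third claims. In each of Cases I and II, define $\rho$ by $u(\rho)=C_*T^2$. Then $\rho\ge T^2$. We will always have $H\le n^3$, so the error $O(e^{-T^2/4})$ in Lemma~\ref{lem:phase} is much smaller than the tolerance $\exp(-L^{Q'})$ in Proposition~\ref{pro:count}.

{\bf The second claim.} We use Case I, in which $\kappa=\omega$. If $\rho>\omega/100$, then
\[
C_*T^2\ge u(\omega/100)\ge c\,\omega^2/N\ge ck,
\]
and there is nothing to prove. So let $\rho\le\omega/100$, and take $H=n$ and $\Sigma=\Sigma_0$. By Lemmas~\ref{lem:cont} and~\ref{lem:weyl}, only $O(T^2)$ roots lie outside $[-\omega+100\rho,\ \omega-100\rho]$. This segment is covered by $O(\log n)$ basic intervals with centres in it. Fix one of them, $J$.

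We apply Proposition~\ref{pro:count} to $X=\la$ and $Y=\Phi$. Condition (a) is clear. For (b), take $o=0$, $\beta=D^2\log n$ and $R=2ne^\beta$.

For (c), write $\la=\omega\cos\theta$ and $z_\pm=\sqrt{a/b}\,e^{\pm i\theta}$. When $\la$ moves into the upper half-plane, $\im\theta<0$, and so $|z_+|>|z_-|$. In $|\la|>2n$ both saddle points are single-valued, and therefore $z_+\sim\la/b$ and $z_-\sim a/\la$ at infinity. The first three quotients in (\ref{eq:Phi}) have no zeros or poles for $2n<|\la|<\infty$, so their winding numbers along $|\la|=R$ are $1$, $1$ and $2$. The last logarithm in (\ref{eq:Phi}) is single-valued. Hence one turn adds to $\Phi$ the constant
\begin{equation}\label{eq:mono}
\ell=\big(y+\tfrac12\big)+\big(x+\tfrac12\big)-2\big(a+\tfrac12\big)=\mu .
\end{equation}
Since $|\mu|\ge1$, condition (c) holds.

A root of $P_k$ is an algebraic integer with all conjugates in $[-n,n]$. So by Lemma~\ref{lem:phase}, every root in $J$ of degree at most $D$ is good. Any three roots span an interval of length more than $2$, so by taking every second good root we get a set with mutual distances at least $1$. Altogether there are $O(T^2+T\log n)$ roots of degree at most $D$.

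{\bf The first claim.} Let $k<l$, and put $N_k=2k+\mu$ and $N_l=2l+\mu$. Choose $\rho$ for $P_k$, and discard the extreme roots of $P_k$, as above. Let $\Sigma$ be the union of the sets $\Sigma_0$ for $k$ and for $l$. The value of $\kappa$ is larger for $l$ than for $k$. So the basic intervals chosen above remain basic, and Lemma~\ref{lem:cont} applies to both phases $\Phi_k$ and $\Phi_l$. Take
\[
X=\Phi_l-\Phi_k,\qquad Y=\Phi_k .
\]
With the same annulus, (b) holds. By (\ref{eq:mono}), both phases gain $\mu$, so (c) holds as well. By Lemma~\ref{lem:phase}, every common root in $J$ is good. It remains to verify (a), and then the count is completed as before.

For this we use a difference equation. We have $x\frac{1+z}{1-z}+y\frac{1-z}{1+z}-\mu=-2zf'(z)$, and $e^f$ vanishes at $\pm1$. Hence, for $|\la|<N-2$,
\[
x\,I(\la+2)+y\,I(\la-2)=\mu\,I(\la).
\]
Let $s_0$ be the centre of $J$, and write $I(s_0+2j-3)=R_je^{i\varphi_j}$ for $j=0,1,2,3$, with $R_j$ real and non-zero. By Lemma~\ref{lem:phase}, we may take $\varphi_j=\pi\Phi(s_0+2j-3)+O(e^{-T^2/4})$. Multiply the equations at $s_0-1$ and $s_0+1$ by $e^{-i\varphi_0}$ and $e^{-i\varphi_3}$, respectively, and take imaginary parts. This gives
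\begin{align*}
(N+1-s_0)R_2\sin(\varphi_2-\varphi_0)&=2\mu R_1\sin(\varphi_1-\varphi_0),\\
(N+1+s_0)R_1\sin(\varphi_3-\varphi_1)&=2\mu R_2\sin(\varphi_3-\varphi_2).
\end{align*}
Put $S_1=\sin(\varphi_2-\varphi_0)\sin(\varphi_3-\varphi_1)$ and $S_2=\sin(\varphi_1-\varphi_0)\sin(\varphi_3-\varphi_2)$. Then
\begin{equation}\label{eq:cross}
\big((N+1)^2-s_0^2\big)S_1=4\mu^2S_2 .
\end{equation}
This holds for $N=N_k$ and for $N=N_l$, each with its own $S_1$ and $S_2$.

Next we bound $S_2$ from below for $N=N_k$. Recall that $h=\omega-|s_0|$, so that $\Delta\asymp h\omega$ on $J$. By Cauchy's estimate, $\arg G(z_+)$ has derivative $O(1/h)$ on $J$. So does $\arg\sigma$. Indeed, for $\chi=\mu\la/(N\sqrt\Delta)$ we have $\chi'=O(1/\omega)$ if $|\la|\le\omega/2$, and $\chi'/\chi=\omega^2/(\la\Delta)=O(1/h)$ otherwise. By (\ref{eq:Phireal}) and (\ref{eq:density}),
\[
\pi\Phi_k'=\tfrac12\arccot(\mu/\sqrt\Delta)+O(1/h)\qquad\text{on }J .
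\]
The main term is at least $c\,u(h)/h\ge cT^2/h$. It is at most $\pi/4+o(1)$, because $\mu\ge-2$. Hence $1/n\le\varphi_{j+1}-\varphi_j\le2$, and $S_2\ge cn^{-2}$.

Suppose that $X(J)$ has length less than $n^{-7}$. Then the values of $S_1$ for $k$ and for $l$ differ by $O(n^{-7})$, and so do those of $S_2$. Subtracting the two instances of (\ref{eq:cross}) gives
\[
\big((N_l+1)^2-(N_k+1)^2\big)S_1=O(n^{-5}).
\]
So $S_1=O(n^{-5})$, and then $S_2=O(n^{-3})$ by (\ref{eq:cross}). This contradiction proves (a).

{\bf The third claim.} We may assume $0<\la\le n$. Each $P_k$ has $O(\la+1)$ roots in $(0,\la]$. So by Lemma~\ref{lem:interlace}, $\la$ is a root of $O(\la+1)$ of the polynomials. This settles the case $\la\le T^9$.

Let $\la>T^9$. We use Case II, with $M=\max\{\la,|\mu|\}$, $H=M^3$ and $\Sigma=\Sigma_0$. Since $u(\sqrt M)\ge M^{1/4}/2>C_*T^2$, we have $\rho\le\sqrt M\le\kappa/100$. We split the values $N=2k+\mu$ for which $P_k(\la)=0$ into three ranges.

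If $N\le\kappa+100\rho$, then by Lemmas~\ref{lem:cont} and~\ref{lem:weyl}, $\la$ is among the $O(T^2)$ largest roots of $P_k$. By Lemma~\ref{lem:interlace}, there are $O(T^2)$ such values.

If $N\ge M^3$, then the density of $\nu$ on $(0,\la]$ is $1/4+O(M/N)$. So $P_k$ has $\la/4+O(\log n)$ roots in $(0,\la]$. By Lemma~\ref{lem:interlace}, there are $O(\log n)$ such values.

The remaining range $[\kappa+100\rho,\,M^3]$ is covered by $O(\log n)$ basic intervals with centres in it. On each of them we apply Proposition~\ref{pro:count} to $X=N$ and $Y=\Phi$. Condition (a) is clear, and the values we are counting are good by Lemma~\ref{lem:phase}.

For (b), take $o=m$. The points $\pm\kappa$ and $-M$ are at distance at least $0.4M$ from $m$. From the interval $[\frac23\log M,\ \log(M/10)]$, remove the points within distance $1$ of $\log(2m)$ or, if $M>m$, of $\log(M-m)$. What remains contains an interval of length at least $\frac19\log M-O(1)$. Taking it as the range of $\log|N-m|$, we get an annulus in $\Omega$ with $\beta\ge\frac1{20}\log M=\frac1{60}\log H$.

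For (c), note that $S=\sqrt{\kappa^2-N^2}$ is holomorphic in the disc $|N-m|<M/10$. We take the branch that is positive on the real axis. In this disc the saddle points are the meromorphic functions $(\la\pm S)/(2b)$. Exchanging them only changes the sign of $\ell$, so we may assume $z_\pm=(\la\pm S)/(2b)$. The last logarithm in (\ref{eq:Phi}) is single-valued on the annulus. We compute the winding numbers of the other three quotients by the argument principle.

Suppose first that $\la\ne|\mu|$, and let $\varepsilon=\sgn\mu$. By (\ref{eq:products}), zeros and poles can occur only at $N=\pm\mu$, where $S=\la$, and at $N=\pm\la$, where $S=|\mu|$. The orders of the quotients at these points are as follows.
\[
\begin{array}{c|ccc|c}
N&\frac{1+z_+}{1+z_-}&\frac{1-z_+}{1-z_-}&\frac{z_+}{z_-}&\text{contribution to }\ell\\[3pt]\hline
\mu&0&0&-1&(N+1-\mu)/2\\
-\mu&-1&-1&-1&-(N+1+\mu)/2\\
\la&0&\varepsilon&0&\varepsilon(N+1-\la)/2\\
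-\la&-\varepsilon&0&0&-\varepsilon(N+1+\la)/2
\end{array}
\]
So each enclosed point $p\in\{\pm m,\pm M\}$ contributes $\varepsilon\sgn(p)(N+1-p)/2$. Winding numbers along a fixed circle are locally constant in $\la$, so this remains true for $\la=|\mu|$ if both $m$ and $M$ are counted. Our circle encloses $m$ and at most one of $-m$ and $M$. Hence $\pm\ell$ is one of
\[
\frac{N+1-m}{2},\qquad m,\qquad N+1-\frac{m+M}{2}.
\]
Each of these is at least $1$ on our basic intervals, and (c) holds.

Thus the remaining range contains $O\big((3\log n)^{Q'+1}\big)$ of the values. This completes the proof of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The assumptions on $r$ say that $\mu=n-2r-2$ is non-zero and at least $-2$. The set $\Lambda_t$ consists of the roots of $P_k$ with $k=r+1-t$, and $2k+\mu=n-2t\le n$. So Theorem~\ref{thm:roots} applies. Let $C$ be its constant.

Let $\la\in\Lambda_t$ be shared. Its minimal polynomial divides both $P_k$ and some $P_l$ with $l\ne k$. By the first claim of Theorem~\ref{thm:roots}, $\la$ has degree at most $D=(\log n)^C$. This bound does not depend on $l$. By the second claim of that theorem, $\Lambda_t$ has at most $(\log n)^{C(C+1)}$ elements of degree at most $D$. For an element that is not shared, Theorem~\ref{thm:AS} shows that the eigenspace is $W_t(\la)$. This proves the first claim.

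The second claim is the third claim of Theorem~\ref{thm:roots}. \qed

\subsection{Proof of Corollary~\ref{cor:distinct}}

We have $\sum_t|\Lambda_t|=\binom{r+2}2$, which gives the upper bound. Counting only the eigenvalues that are not shared gives the lower bound, by Theorem~\ref{thm:main}. The last statement follows by summing the second claim of Theorem~\ref{thm:roots} over $t$. \qed

\end{document}
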